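\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{notations}{Notations}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Exceptional sequences on surfaces as degenerations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_1,\dots,E_n$ be an exceptional sequence of sheaves of positive rank on a surface, with no nonzero maps between distinct members. We show that its DG algebra is a degeneration of a rigid quiver algebra which depends only on Chern classes. As a consequence the category it generates contains no quasiphantom category with vanishing $HH^{-1}$. When each graded space $\Ext^*(E_i,E_j)$ lies in a single degree, we answer the deformation question of Alexeev and Orlov affirmatively and prove that every admissible subcategory is generated by an exceptional sequence.
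\end{abstract}

\section{Introduction}

Many surfaces $S$ with $p_g=q=0$ are now known to have a semiorthogonal decomposition
\[ D^b(S)=\langle \mathcal{A},E_1,\dots,E_n\rangle \]
in which the $E_i$ are line bundles and $\mathcal{A}$ is a quasiphantom category. Examples were found on the classical Godeaux surface \cite{BBS}, on Burniat surfaces \cite{AO}, on the Beauville surface \cite{GS}, on determinantal Barlow surfaces \cite{BBKS}, on surfaces isogenous to a higher product \cite{Lee}, and on a rational surface \cite{Kr}. Two questions arise about the exceptional part $\cE=\langle E_1,\dots,E_n\rangle$. The first was asked by Alexeev and Orlov \cite{AO} for $K_S$ ample: does its DG algebra stay the same under small deformations of $S$? This has been checked for particular sequences by computing their Ext groups. The second is whether $\cE$ can hide further quasiphantom categories. It is not a formal question, because a category with a full exceptional sequence can contain a phantom \cite{Kr}, even if the sequence has length three \cite{LS}.

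This paper treats both questions on an arbitrary surface. We call an exceptional sequence of sheaves \emph{Hom-free} if $\Hom(E_i,E_j)=0$ for $i\neq j$. On a surface without smooth rational curves, such as a surface isogenous to a higher product or a fake projective plane, every exceptional sequence of line bundles is Hom-free. We say that a sequence has \emph{natural cohomology} if each $\Ext^*(E_i,E_j)$ is nonzero in at most one degree.

Let $Q$ be the graded quiver with vertices $1,\dots,n$ and with $|\chi(E_i,E_j)|$ arrows from $i$ to $j$ for $i<j$. These arrows have degree $1$ if $\chi(E_i,E_j)<0$ and degree $2$ if $\chi(E_i,E_j)>0$. Let $A_Q$ be the graded algebra spanned by the vertices and the arrows, in which every product of two arrows is zero.

\begin{thm}\label{main}
Let $E_1,\dots,E_n$ be a Hom-free exceptional sequence of sheaves of positive rank on a surface $S$. Let $\cE$ be the category it generates and $A=\RHom(\bigoplus E_i,\bigoplus E_i)$ its DG algebra.
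\begin{enumerate}
\item There is a flat family of DG algebras over $\mathbb{A}^1$ whose fibre at $0$ is quasi-isomorphic to $A$ and whose other fibres are all quasi-isomorphic to $A_Q$. Moreover $HH^2(A_Q)=0$.
\item For every admissible subcategory $\cB\subset\cE$, the group $K_0(\cB)$ has a numerically exceptional basis. If $\cB\neq0$ and $HH^{-1}(\cB)=0$, then $K_0(\cB)\neq0$, so $\cB$ is not a quasiphantom category.
\item If the sequence has natural cohomology, then $A$ is quasi-isomorphic to $A_Q$, and every admissible subcategory of $\cE$ is generated by an exceptional sequence.
\end{enumerate}
\end{thm}

The argument runs as follows. For degree reasons the $A_\infty$-structures on the Ext spaces form a vector space, so we may switch on a differential which cancels $\Ext^1$ against $\Ext^2$ as far as possible. By the Riemann--Roch formula, the surviving classes of degree $1$ raise the slope with respect to $K_S$ and the surviving classes of degree $2$ lower it. Hence no product of classes of the first kind can be a nonzero class of the second kind, and only a quiver remains. Admissible subcategories of the quiver category are understood by a lemma of Happel and Ringel \cite{HR}, and semiorthogonal decompositions of $\cE$ can be transported along the family.

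The closest earlier arguments are those of \cite{AO} and \cite{Lee}, where products vanish because all nontrivial Ext groups have degree $2$. The slope formula is standard; see \cite{Pe}. The deformation of semiorthogonal decompositions is due to Belmans, Okawa and Ricolfi \cite{BOR}, and we include a proof in the form we need. Algebras of global dimension two related to acyclic quivers were studied by Amiot and Oppermann \cite{AmO} from the point of view of cluster categories.

Theorem \ref{main} falls short of a description of all semiorthogonal decompositions of $D^b(S)$. It does not decide whether $\mathcal{A}$ itself is indecomposable, and we have not been able to remove the condition on $HH^{-1}$ from part (2).

In $\S$2 we fix definitions and record the slope formula. In $\S$3 we construct the family and apply it to the question of Alexeev and Orlov. In $\S$4 we study admissible subcategories and finish the proof of Theorem \ref{main}. In $\S$5 we settle a case left open in \cite{Lee} and discuss the hypotheses.

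\begin{notations}
The ground field is $\C$, and surfaces are smooth, projective and connected. We write $\chi(E,F)=\sum(-1)^p\dim\Ext^p(E,F)$. For a sheaf of positive rank we put $\mu(E)=K_S\cdot c_1(E)/\rk E$. Modules are right modules, and $\Perf$ denotes the category of perfect DG modules.
\end{notations}

\section{Preliminaries}

A basis $v_1,\dots,v_m$ of a Grothendieck group is \emph{numerically exceptional} if $\chi(v_i,v_i)=1$ and $\chi(v_j,v_i)=0$ for $j>i$. A nonzero admissible subcategory is a \emph{quasiphantom category} if its Hochschild homology vanishes and its Grothendieck group is finite \cite{GO}.

\begin{lem}\label{slope}
If $(E,F)$ is an exceptional pair of sheaves of positive rank on $S$, then
\[ \chi(E,F)=\rk E\cdot\rk F\cdot(\mu(E)-\mu(F)). \]
\end{lem}
\begin{proof}
The Riemann--Roch formula gives
\[ \chi(E,F)-\chi(F,E)=K_S\cdot\big(\rk F\cdot c_1(E)-\rk E\cdot c_1(F)\big), \]
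and $\chi(F,E)=0$.
\end{proof}

\begin{lem}\label{homfree}
An exceptional sequence $E_1,\dots,E_n$ on $S$ is Hom-free in each of the following cases.
\begin{enumerate}
\item The $E_i$ are line bundles and $S$ contains no smooth rational curve.
\item The divisor $K_S$ is ample, the $E_i$ are slope semistable with respect to $K_S$, and the sequence has natural cohomology.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\Hom(E_i,E_j)\neq0$ for some $i<j$.

In case (1) we have $E_j=E_i(D)$ with $D$ effective and nonzero. Exceptionality gives $H^*(\cO_S)=\C$ and $H^*(\cO_S(-D))=0$, so $H^1(\cO_D)=0$. Every irreducible component of $D$ then has arithmetic genus zero, which is a contradiction.

In case (2), natural cohomology gives $\chi(E_i,E_j)>0$, while semistability gives $\mu(E_i)\le\mu(E_j)$. This contradicts Lemma \ref{slope}.
\end{proof}

\begin{defi}
Let $R$ be a field, $\C[t]$ or $\C[[t]]$. A DG algebra $\Lambda$ over $R$ is \emph{directed} if it is a finitely generated free $R$-module with closed orthogonal idempotents $e_1,\dots,e_n$ of degree zero such that $\sum e_i=1$, $e_i\Lambda e_i=Re_i$ and $e_i\Lambda e_j=0$ for $i<j$. A DG module is \emph{cellular} if its underlying graded module is a finite direct sum of shifts of the modules $e_i\Lambda$.
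\end{defi}

Filter a cellular module first by the index $i$ and then by degree. This exhibits it as an iterated extension of shifts of the $e_i\Lambda$, so it is perfect and homotopically projective. Conversely, every perfect module is quasi-isomorphic to a cellular one. The classes of the $e_i\Lambda$ identify $K_0(\Perf\Lambda)$ with $\Z^n$. The algebra $\Lambda^e=\Lambda^{op}\otimes_R\Lambda$ is directed for a suitable order of its idempotents. The normalized bar resolution over $R^n$ is finite, so the diagonal bimodule $\Delta$ is perfect.

Let $R$ be a field and let $\iota\colon\cB\to\Perf\Lambda$ be the inclusion of an admissible subcategory, with right adjoint $\iota^!$. The projections onto $\cB$ and $\cB^\perp$ are given by perfect bimodules which fit into a triangle
\begin{equation}\label{proj}
\Pi_\cB\to\Delta\to\Pi_{\cB^\perp},\qquad \Pi_\cB=\iota\iota^!.
\end{equation}
By adjunction,
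\begin{equation}\label{adj}
\RHom_{\Lambda^e}(\Pi_\cB,\Pi_{\cB^\perp})=0,\qquad
\Ext^*_{\Lambda^e}(\Pi_\cB,\Pi_\cB)\cong HH^*(\cB).
\end{equation}
See \cite{Ku} for the corresponding statements about Fourier--Mukai kernels.

\section{Derived categories generated by Hom-free sequences}

In $\S$3 and $\S$4 we keep the assumptions of Theorem \ref{main}, and we write $\mu_i=\mu(E_i)$ and $\chi_{ij}=\chi(E_i,E_j)$. This section proves part (1) and the first assertion of part (3).

\subsection{The $A_\infty$-structures}

For $i<j$ put $V_{ij}=\Ext^1(E_i,E_j)$ and $W_{ij}=\Ext^2(E_i,E_j)$. Let $V$ and $W$ be their direct sums, regarded as bimodules over $\C^n$. Tensor products of such bimodules are taken over $\C^n$. Since the sequence is Hom-free,
\[ H^*(A)=\C^n\oplus V\oplus W, \]
with summands in degrees $0$, $1$ and $2$. This space carries a strictly unital minimal $A_\infty$-structure quasi-isomorphic to $A$, and $\cE\simeq\Perf A$; see \cite{Ke}, \cite{Se}.

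\begin{lem}\label{linear}
Strictly unital $A_\infty$-structures over $\C^n$ on $\C^n\oplus V\oplus W$, not necessarily minimal, correspond bijectively to collections of bimodule maps
\[ m_k\colon V^{\otimes k}\to W,\qquad k\ge1. \]
The same holds after any extension of scalars.
\end{lem}
\begin{proof}
Strict unitality prescribes the operations with an argument in $\C^n$. If all arguments of $m_k$ lie in $V$ or $W$, and $w$ of them lie in $W$, then the value has degree $2+w$. It is therefore zero unless $w=0$, and in that case it lies in $W$.

Conversely, choose the maps $m_k$ arbitrarily. Each term of an $A_\infty$-relation with arguments in $V\oplus W$ inserts an element of $W$ into an operation whose other arguments lie in $V\oplus W$, so it vanishes. The relations with an argument in $\C^n$ follow from strict unitality.
\end{proof}

\begin{lem}\label{nopath}
Let $V'$ and $W'$ be the spans of the arrows of $Q$ of degree $1$ and $2$. For every $k\ge1$, each bimodule map $V'^{\otimes k}\to W'$ is zero.
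\end{lem}
\begin{proof}
By Lemma \ref{slope}, an arrow of degree $1$ from $i$ to $j$ forces $\mu_i<\mu_j$, and an arrow of degree $2$ forces $\mu_i>\mu_j$. If there is a path of arrows of degree $1$ from $i$ to $j$, then $\mu_i<\mu_j$. Hence there is no arrow of degree $2$ from $i$ to $j$.
\end{proof}

\subsection{Deformations of the DG algebra}

\begin{prop}\label{family}
There is a directed DG algebra $\Lambda$ over $\C[t]$ with the following properties. The algebra $\Lambda/t\Lambda$ is quasi-isomorphic to $A$. For every homomorphism from $\C[t]$ to a field $L$ which does not kill $t$, the algebra $\Lambda\otimes L$ is quasi-isomorphic to $A_Q\otimes_\C L$. These quasi-isomorphisms respect the idempotents.
\end{prop}
\begin{proof}
Choose linear maps $\delta_{ij}\colon V_{ij}\to W_{ij}$ of maximal rank and let $\delta$ be their sum. On $(\C^n\oplus V\oplus W)[t]$ put $m_1=t\delta$, and keep the operations $m_k$, $k\ge2$, of the minimal model of $A$. By Lemma \ref{linear} this is an $A_\infty$-algebra over $\C[t]$, augmented over $\C[t]^n$. Let $\Lambda$ be its enveloping DG algebra, that is, the cobar construction of its bar construction. It is directed, because every path has length less than $n$. Its formation commutes with base change, and it is quasi-isomorphic to the given $A_\infty$-algebra. This proves the first property.

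Over $L$ the cohomology is obtained by replacing $V_{ij}$ with $\ker\delta_{ij}$ and $W_{ij}$ with $\operatorname{coker}\delta_{ij}$. We have $\chi_{ij}=\dim W_{ij}-\dim V_{ij}$, so these spaces have dimensions $\max(-\chi_{ij},0)$ and $\max(\chi_{ij},0)$. The cohomology is therefore $(\C^n\oplus V'\oplus W')\otimes L$. By the degree count in Lemma \ref{linear}, a strictly unital minimal model is given by bimodule maps $V'^{\otimes k}\to W'$ over $L$. They all vanish by Lemma \ref{nopath}.
\end{proof}

\begin{prop}\label{rigid}
We have $HH^2(A_Q)=0$. The algebra $A$ is quasi-isomorphic to $A_Q$ if and only if the sequence has natural cohomology.
\end{prop}
\begin{proof}
Use normalized Hochschild cochains relative to $\C^n$. Those without arguments have degree $0$. A homogeneous cochain with values in degree $p$, and with $w$ of its arguments in $W'$, has total degree $p-w$. Thus a cochain of total degree $2$ is a collection of maps $V'^{\otimes k}\to W'$, and it is zero by Lemma \ref{nopath}.

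If the sequence has natural cohomology, then $V\cong V'$ and $W\cong W'$, and Lemmas \ref{linear} and \ref{nopath} give $A\simeq A_Q$. Otherwise $\dim H^*(A)>\dim A_Q$.
\end{proof}

\begin{cor}\label{AOcor}
Let $S_b$, $b\in B$, be a smooth projective family of surfaces and let $E_{1,b},\dots,E_{n,b}$ be flat families of sheaves of positive rank. Suppose that at $b=0$ they form a Hom-free exceptional sequence with natural cohomology. Then the quasi-isomorphism class of their DG algebra is constant near $0$.

In particular, the question of Alexeev and Orlov has a positive answer for exceptional sequences of $K_S$-semistable bundles with natural cohomology on a surface with $K_S$ ample.
\end{cor}
\begin{proof}
By semicontinuity the hypotheses hold near $0$. The numbers $\chi_{ij}$ are locally constant, so Proposition \ref{rigid} applies with a fixed quiver. For the last statement use Lemma \ref{homfree}(2).
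\end{proof}

\section{Quasiphantom categories and phantom categories}

\subsection{Admissible subcategories for a graded quiver}

\begin{prop}\label{quiver}
Let $L$ be an algebraically closed field containing $\C$. Every admissible subcategory of $\cD=\Perf(A_Q\otimes L)$ is generated by an exceptional sequence.
\end{prop}
\begin{proof}
Every object of $\cD$ is isomorphic to a minimal twisted complex. This consists of finite-dimensional graded vector spaces $X_1,\dots,X_n$ and, for each arrow $a\colon i\to j$, a map $x_a\colon X_i\to X_j$ of degree $1-\deg a$. There is no equation on the $x_a$, since products of arrows vanish.

Such data, with morphisms of degree zero, form an abelian category $\cG$. It is the category of finite-dimensional representations of a quiver without oriented cycles on the vertex set $\{1,\dots,n\}\times\Z$. So $\cG$ is hereditary. It has enough injectives, because only finitely many paths end at a given vertex. The shift of $\cD$ induces an exact autoequivalence $[1]$ of $\cG$ which shifts the gradings.

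The Hom complex of two twisted complexes $X$ and $Y$ is the total complex of the map
\[ \bigoplus_i\Hom^\bullet(X_i,Y_i)\longrightarrow\bigoplus_{a\colon i\to j}\Hom^\bullet(X_i,Y_j)\otimes La \]
given by the commutator with the structure maps. In each degree this is the standard map computing $\Hom$ and $\Ext^1$ of quiver representations. We obtain exact sequences
\begin{equation}\label{ghost}
0\to\Ext^1_\cG(X,Y[-1])\to\Hom_\cD(X,Y)\to\Hom_\cG(X,Y)\to0,
\end{equation}
in which the last map is compatible with composition. Thus the morphisms in the first term form an ideal. We call them \emph{ghosts}.

Let $\cB\subset\cD$ be a nonzero admissible subcategory. We first find an exceptional object in it. A nonzero object of $\cB$ embeds in an injective object $I$ of $\cG$. Hence the projection $T=\iota\iota^!I$ is nonzero. Composition with the counit $T\to I$ gives isomorphisms
\[ \Hom_\cD(T,T[p])\cong\Hom_\cD(T,I[p]),\qquad p\in\Z, \]
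which send ghosts to ghosts. The right-hand side has no nonzero ghosts, since all shifts of $I$ are injective. Therefore $\Ext^1_\cG(T,T[p])=0$ for all $p$.

Let $X\in\cB$ be an indecomposable summand of $T$ in $\cG$. We use the lemma of Happel and Ringel \cite[Lemma 4.1]{HR}: if $X$ and $Y$ are indecomposable representations with $\Ext^1(Y,X)=0$, then every nonzero map $X\to Y$ is injective or surjective. The objects $X$ and $X[p]$ have the same total dimension, so every nonzero map $X\to X[p]$ in $\cG$ is an isomorphism. This is impossible for $p\neq0$, since the grading of $X$ is bounded. For $p=0$ it gives $\Hom_\cG(X,X)=L$. By \eqref{ghost}, $X$ is exceptional in $\cD$.

Write $\cB=\langle X,\cB'\rangle$. Then $\cB'$ is admissible and $K_0(\cB)=\Z\oplus K_0(\cB')$. As $K_0(\cB)$ is a direct summand of $\Z^n$, induction on its rank finishes the proof.
\end{proof}

\subsection{Lifting semiorthogonal decompositions}

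Put $R=\C[[t]]$. A subscript $0$ denotes derived reduction modulo $t$.

\begin{lem}\label{lift}
Let $\Gamma$ be a directed DG algebra over $R$ and $M$ a perfect $\Gamma$-module. Every triangle $T_0\to M_0\to U_0$ in $\Perf\Gamma_0$ with $\RHom(T_0,U_0)=0$ is the reduction of a triangle $T\to M\to U$ in $\Perf\Gamma$.
\end{lem}
\begin{proof}
Take $M$ and $T_0$ cellular and represent the first arrow by a chain map $f$. The module $\Cone(\mathrm{id}_{T_0})$ is an iterated graded-split extension of shifts of the contractible modules $\Cone(\mathrm{id}_{e_i\Gamma_0})$. Such extensions split, so it is the reduction of a contractible cellular $\Gamma$-module. Add this module to $M$, and add the canonical inclusion $T_0\to\Cone(\mathrm{id}_{T_0})$ to $f$. We may now assume that $M_0=T_0\oplus U_0$ as graded modules, with both summands cellular and $T_0$ a subcomplex.

Lift this to a decomposition $M=T\oplus U$ of graded modules. Write $d_T$, $d_U$, $\alpha\colon U\to T$ and $\beta\colon T\to U$ for the components of the differential. The maps $\alpha$ and $\beta$ are $\Gamma$-linear, $\beta$ is divisible by $t$, and $d_U\beta+\beta d_T=0$.

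Suppose that $\beta$ is divisible by $t^m$, with $m\geq1$. The reduction of $t^{-m}\beta$ is a cocycle in the acyclic complex $\Hom^\bullet(T_0,U_0)$. So there is a map $g\colon T\to U$ of degree zero, divisible by $t^m$, with
\[ \beta\equiv d_Ug-gd_T\pmod{t^{m+1}}. \]
Replace $T$ by the graph of $-g$. This replaces $\beta$ by $\beta-d_Ug+gd_T-g\alpha g$, which is divisible by $t^{m+1}$. All modules are finitely generated over $R$, so these corrections converge. In the limit $\beta=0$, and $T$ is a subcomplex with quotient $U$.
\end{proof}

Let $L$ be an algebraic closure of $\C((t))$.

\begin{prop}\label{transport}
Let $\Lambda$ be a directed DG algebra over $R$ and $\cB\subset\Perf\Lambda_0$ an admissible subcategory. There is an admissible subcategory $\cB_L\subset\Perf(\Lambda\otimes_RL)$ such that
\begin{enumerate}
\item $K_0(\cB_L)=K_0(\cB)$ as subgroups of $\Z^n$, compatibly with the Euler forms;
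\item if $\cB\neq0$ and $HH^{-1}(\cB)=0$, then $\cB_L\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{adj}, Lemma \ref{lift} applies to $\Gamma=\Lambda^e$ and the triangle \eqref{proj}. It gives a triangle $\Pi\to\Delta\to\Pi'$ of perfect bimodules over $R$. Put $T_i=e_i\Lambda\otimes^{\mathbf L}_\Lambda\Pi$ and $U_i=e_i\Lambda\otimes^{\mathbf L}_\Lambda\Pi'$. These are perfect modules, and there are triangles
\[ T_i\to e_i\Lambda\to U_i. \]
The complexes $\RHom_\Lambda(T_i,U_j)$ are perfect over $R$ and acyclic modulo $t$, so they are acyclic by Nakayama's lemma. Let $\cB_L$ be the thick subcategory generated by the $T_i\otimes L$. Together with the thick subcategory generated by the $U_i\otimes L$ it forms a semiorthogonal decomposition, since the modules $e_i\Lambda\otimes L$ generate. The ambient category is smooth and proper, so $\cB_L$ is admissible.

The groups $K_0(\cB)$ and $K_0(\cB_L)$ are the images of the respective projections on $\Z^n$. They are spanned by the classes of the $(T_i)_0$ and of the $T_i\otimes L$. These classes agree, since both are read off from the graded module underlying a cellular model of $T_i$. Euler characteristics of perfect $R$-complexes are the same on both fibres. This proves (1).

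For (2), consider the perfect $R$-complex $C=\RHom_{\Lambda^e}(\Pi,\Pi)$. By \eqref{adj} we have $H^*(C_0)=HH^*(\cB)$. The group $H^{-1}(C_0)$ surjects onto the kernel of $t$ on $H^0(C)$, so $H^0(C)$ is torsion free. The class of $\mathrm{id}_\Pi$ is nonzero, because $\Pi_0=\Pi_\cB\neq0$. Hence it remains nonzero over $L$. Thus $\Pi\otimes L\neq0$, and some $T_i\otimes L$ is nonzero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is contained in Propositions \ref{family} and \ref{rigid}. Part (3) follows from Proposition \ref{rigid} and Proposition \ref{quiver} with $L=\C$.

For (2), apply Proposition \ref{transport} to the algebra of Proposition \ref{family}, extended to $R$. The resulting category $\cB_L$ is admissible in $\Perf(A_Q\otimes L)$, so by Proposition \ref{quiver} it is generated by an exceptional sequence. The classes of that sequence form a numerically exceptional basis of $K_0(\cB_L)=K_0(\cB)$. If $\cB\neq0$ and $HH^{-1}(\cB)=0$, the sequence is nonempty, and $K_0(\cB)$ is a nonzero free abelian group.
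\end{proof}

\begin{cor}
Let $E_1,\dots,E_n$ be as in Theorem \ref{main}, with natural cohomology. Then $\cE$ contains no quasiphantom category. Every exceptional sequence of length $n$ in $\cE$ is full, and every semiorthogonal decomposition of $\cE$ refines to a full exceptional sequence. In particular, a strictly increasing chain of admissible subcategories of $\cE$ has at most $n$ steps.
\end{cor}
\begin{proof}
By Theorem \ref{main}(3), every nonzero component is generated by an exceptional sequence and contributes a positive rank to $K_0(\cE)=\Z^n$.
\end{proof}

\begin{cor}
Let $S$ be a surface without smooth rational curves. A quasiphantom category with $HH^{-1}=0$ cannot be embedded as an admissible subcategory of the category generated by an exceptional sequence of line bundles on $S$.
\end{cor}
\begin{proof}
Combine Lemma \ref{homfree}(1) and Theorem \ref{main}(2).
\end{proof}

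The orthogonal complement $\mathcal A$ of an exceptional sequence of height $h$ satisfies $HH^k(\mathcal A)\cong HH^k(S)$ for $k\le h-2$ \cite{Ku2}. So $HH^{-1}(\mathcal A)=0$ whenever $h\ge1$. This applies to the Godeaux, Burniat and Beauville quasiphantoms \cite{Ku2} and to those of \cite{Lee} and \cite{Kr}.

\section{Discussions}

Let $S=(C\times D)/G$ be a surface isogenous to a higher product of unmixed type with $p_g=q=0$ and $G=(\Z/3)^2$. Lee \cite{Lee} constructs equivariant line bundles $M$ on $C$ and $N$ on $D$, of degree $-3$ and with acyclic duals, such that
\[ L_1=\cO(\chi_1),\quad L_2=M(\chi_2),\quad L_3=N(\chi_3),\quad L_4=(M\boxtimes N)(\chi_4) \]
descend to an exceptional sequence on $S$ for all characters $\chi_1,\dots,\chi_4$ of $G$. The slopes are $0,-2,-2,-4$. So $Q$ is a square with two arrows on each side and four arrows from $1$ to $4$, all of degree $2$. Deformation invariance is proved in \cite{Lee} for a choice of characters giving natural cohomology, and the other choices are left open. They can be settled directly, which shows that natural cohomology is not necessary in Corollary \ref{AOcor}.

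\begin{prop}
For every choice of characters, the DG algebra of $L_1,\dots,L_4$ does not change under small deformations of $S$.
\end{prop}
\begin{proof}
Small deformations of $S$ come from $G$-equivariant deformations of $C$ and $D$ \cite{Ca}. The bundles $M$ and $N$ are defined by orbits of ramification points, so they extend. For a character $\psi$ put
\[ M_\psi=(H^1(C,M)\otimes\psi)^G,\qquad N_\psi=(H^1(D,N)\otimes\psi)^G. \]
Since $H^0(C,M)=H^0(D,N)=0$, the dimensions of these spaces are locally constant. The K\"unneth formula gives $\Ext^*(L_2,L_3)=0$, $\Ext^1(L_1,L_4)=0$ and
\begin{gather*}
V_{12}=M_{\chi_2/\chi_1},\quad V_{24}=N_{\chi_4/\chi_2},\quad V_{13}=N_{\chi_3/\chi_1},\quad V_{34}=M_{\chi_4/\chi_3},\\
W_{14}=\bigoplus_{\psi\psi'=\chi_4/\chi_1}M_\psi\otimes N_{\psi'}.
\end{gather*}
The dimensions of the other $W_{ij}$ are then fixed by the Euler characteristics. There is no path of length three. By Lemma \ref{linear}, the only operations are the products $V_{12}\otimes V_{24}\to W_{14}$ and $V_{13}\otimes V_{34}\to W_{14}$. Up to a fixed sign they are the inclusions of the corresponding summands. Thus the isomorphism class of the minimal model depends only on the characters and on the dimensions above.
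\end{proof}

The Hom-free hypothesis cannot be dropped from Theorem \ref{main}(2). The blow-up of $\mathbb P^2$ in ten general points has a full exceptional sequence of line bundles, and its derived category contains Krah's phantom \cite{Kr}, which has $HH^{-1}=0$. On non-rational surfaces the maps between members of an exceptional sequence of line bundles are much more restricted \cite{LZ}, and it would be interesting to extend the theorem to them.

The condition on $HH^{-1}$ is used only in Proposition \ref{transport}(2). It excludes a phantom which exists at $t=0$ and disappears on the generic fibre. We do not know whether this can happen for the families of $\S$3.

\end{document}
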